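\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\pp}{\mathfrak p}

\begin{document}

\title[Representability for $H$-module algebras]{A Short Proof of the Representability Theorem for $H$-Module Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite dimensional semisimple Hopf algebra in characteristic zero. We give a short proof of Karasik's theorem that an affine PI $H$-module algebra has the same $H$-identities as a finite dimensional one. The proof is an induction on two numerical parameters of a finite dimensional algebra. It needs no Kemer index, basic algebras, Phoenix property or representable spaces, and it does not assume Kemer's theorem, which is the case $H=F$. We also obtain the non affine theorem and the Specht property.
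\end{abstract}

\maketitle

\section{Introduction}

Kemer proved that in characteristic zero every affine PI algebra has the identities of a finite dimensional algebra, and every PI algebra has the identities of the Grassmann envelope of a finite dimensional superalgebra. These representability theorems are the core of his solution of the Specht problem \cite{Ke}. Detailed accounts can be found in \cite{KR,AKK,Sv15,AGPR}.

The theorems were carried over to algebras graded by a finite abelian group by Sviridova \cite{Sv11}, and by any finite group by Aljadeff and Kanel-Belov \cite{AK}. Karasik \cite{Ka} then proved them for module algebras over a semisimple Hopf algebra, a setting which contains both gradings and actions of finite groups. The proofs in \cite{AK,AKK,Ka} take the same long route. They attach an index to each $T$-ideal, compute it for basic algebras, establish the Phoenix property of Kemer polynomials, and construct a representable algebra which detects these polynomials. Here we give a more direct proof of Karasik's theorem.

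Throughout, $F$ is a field of characteristic zero and $H$ is a finite dimensional semisimple Hopf algebra over $F$. Algebras are associative and need not have a unit. An $H$-module algebra is an algebra with a left $H$-module structure such that $h(ab)=(h_{(1)}a)(h_{(2)}b)$. We write $F^H\langle X\rangle$ for the free $H$-module algebra, without unit, on a countable set $X$. As an algebra it is freely generated by the symbols $x^h$, with $x\in X$ and $h$ in a basis of $H$. Its elements which vanish under all evaluations in $W$ form the ideal $\id^H(W)$ of $H$-identities of $W$. The ideal of ordinary identities is $\id(W)$, and $W$ is PI if $\id(W)\ne0$.

\begin{thm}[Affine $H$-Representability]\label{thm:affine}
For every affine PI $H$-module algebra $W$ there is an $H$-module algebra $B$, finite dimensional over some extension field of $F$, with $\id^H(W)=\id^H(B)$.
\end{thm}

Put $H_2=H\otimes(F\mathbb Z/2\mathbb Z)^*$. An $H_2$-module algebra is a superalgebra $R=R_0\oplus R_1$ with an $H$-module algebra structure preserving both components. Its Grassmann envelope is $E(R)=(R_0\otimes E_0)\oplus(R_1\otimes E_1)$, where $E$ is the infinite dimensional Grassmann algebra.

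\begin{thm}[$H$-Representability]\label{thm:general}
For every PI $H$-module algebra $W$ there is an $H_2$-module algebra $B$, finite dimensional over some extension field of $F$, with $\id^H(W)=\id^H(E(B))$.
\end{thm}

\begin{thm}[Specht]\label{thm:specht}
Ascending chains of $H$-$T$-ideals containing a nonzero ordinary polynomial are eventually constant. Hence each such ideal is finitely generated as an $H$-$T$-ideal.
\end{thm}

These are Theorems 1.1--1.3 of \cite{Ka}. The application to the PI exponent given there is not treated in this paper.

The simplification comes from Lemma~\ref{lem:key}. Kemer's lemmas insert alternating variables into a \emph{nonidentity} of an algebra. We insert them instead into an element of the given $T$-ideal $\Gamma$, namely one which certifies that a polynomial vanishes on a certain universal finite dimensional algebra satisfying $\Gamma$. This yields directly the inclusion of $T$-ideals needed for the induction, and replaces Sections 5, 6 and 10 of \cite{Ka} and the Phoenix property. The lemma is proved without separate cases and without Gordienko's multialternating polynomials \cite{Go}. The same induction gives Theorem~\ref{thm:specht}, with no need for the finiteness theorem on semisimple $H$-module algebras used in \cite{Ka}.

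The ingredients are classical. Small and big alternating sets, and their insertion next to radical variables, are due to Kemer. The universal algebra is the familiar truncated free product; see \cite[Section 2]{Sv15} and \cite[Section 6]{Ka}. The absorption of traces by alternating polynomials goes back to Razmyslov, Kemer and Zubrilin, and Proposition~\ref{prop:trace} is a form of the trace ring step of \cite[Section 9]{Ka}. The use of density for $H$-simple algebras follows Razmyslov and Gordienko \cite{Go}. The passage to non affine algebras is Kemer's, in the Hopf form of Berele and Bergen \cite{BB}. We prove all of these steps in the form we need.

\section{Preliminaries}

A \emph{$T$-ideal} will mean an $H$-$T$-ideal, that is, an $H$-stable ideal of $F^H\langle X\rangle$ closed under substitutions. In characteristic zero a $T$-ideal is homogeneous in each variable and is generated by its multilinear elements. Consequently identities are preserved by extension of scalars to a commutative ring. For a field $L\supseteq F$, the span $L\Gamma$ of a $T$-ideal $\Gamma$ is a $T$-ideal of $L^H\langle X\rangle$.

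By a \emph{finite dimensional algebra} we mean an $H$-module algebra which is finite dimensional over a field $L\supseteq F$, with $H$ acting $L$-linearly. Its identities are always taken over $F$. We enlarge $L$ freely. In particular, $L$ is algebraically closed and is common to any finitely many algebras under discussion, so that we can form their product.

Apart from textbook algebra, the proof of Theorem~\ref{thm:affine} uses the following three results.

\begin{thm}[Razmyslov--Kemer--Braun \cite{Br}, Lewin \cite{Le}; see {\cite[Section 3]{AKK}}]\label{thm:RKB}
The Jacobson radical of an affine PI algebra is nilpotent. The ideal $\id(M_m(F))^r$ is the ideal of identities of the algebra of block upper triangular matrices with $r$ diagonal blocks of size $m$.
\end{thm}

\begin{thm}[Shirshov; see \cite{KR}]\label{thm:shirshov}
An affine PI algebra contains a finite set $\mathcal B$ such that, for some $\ell$, it is spanned by the products $w_1^{m_1}\cdots w_j^{m_j}$ with $w_i\in\mathcal B$ and $j\le\ell$.
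\end{thm}

\begin{thm}[{\cite[Theorem 3.8]{LMS}, \cite[Corollary 2.7]{SV}}]\label{thm:WM}
The radical $J=J(A)$ of a finite dimensional algebra $A$ is $H$-stable, and $A=S\oplus J$ for some $H$-stable semisimple subalgebra $S$.
\end{thm}

\section{Sketch of the proof of Theorem~\ref{thm:affine}}

Let $\Gamma=\id^H(W)$. We suppress here a restriction on the number of variables.
\begin{enumerate}
\item $\Gamma$ contains the identities of a finite dimensional algebra $A$. We induct on a pair $p$ which bounds the parameters of the factors of $A$.
\item Using traces, we find a finite dimensional $D$ with $\id^H(D)\subseteq\Gamma$ which satisfies all sufficiently alternating polynomials of $\Gamma$.
\item For such a $D$ we construct $B$ satisfying $\Gamma$, and $A'$ whose factors have parameters less than $p$, with $\id^H(B)\cap\id^H(A')\subseteq\id^H(D)$.
\item It follows that $\Gamma=\id^H(B)\cap(\Gamma+\id^H(A'))$, and induction applies to the second ideal.
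\end{enumerate}

\section{Getting started}

The first step is as in \cite[Section 4]{Ka}.

\begin{lem}\label{lem:start}
If $W$ is an affine PI $H$-module algebra, then $\id^H(A)\subseteq\id^H(W)$ for some finite dimensional algebra $A$.
\end{lem}

\begin{proof}
Since $\dim H<\infty$, $W$ is also affine as an ordinary algebra. By Kaplansky's theorem its primitive quotients all satisfy the identities of one matrix algebra $M_m(F)$, so these identities take values in $J(W)$. Theorem~\ref{thm:RKB} now gives an ordinary algebra $A_0$, finite dimensional over $F$, with $\id(A_0)\subseteq\id(W)$.

For any algebra $R$, the convolution algebra $\Hom_F(H,R)$ is an $H$-module algebra under $(h\phi)(g)=\phi(gh)$. For an $H$-polynomial $f$ and $g\in H$, the element $f(\phi_1,\dots,\phi_s)(g)$ is an ordinary polynomial, independent of $R$, in the values of the $\phi_i$ on a basis of $H$. These values are arbitrary elements of $R$. Therefore $\Hom_F(H,W)$ satisfies all $H$-identities of $A=\Hom_F(H,A_0)$. Finally, $w\mapsto(g\mapsto gw)$ embeds $W$ in $\Hom_F(H,W)$ as an $H$-module algebra.
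\end{proof}

\section{The parameter of a finite dimensional algebra}

\begin{defn}
The \emph{parameter} of a finite dimensional algebra $A$ is $\Par(A)=(d,k)$, where $d=\dim_L A/J(A)$ and $k\ge0$ is least with $J(A)^{k+1}=0$. Pairs are well ordered lexicographically. An algebra has \emph{level} $\le p$ (respectively $<p$) if it is a finite product of finite dimensional algebras with parameters $\le p$ (respectively $<p$).
\end{defn}

The parameter is unchanged when $L$ is enlarged, and equals $(0,0)$ only for $A=0$.

\begin{defn}
Let $p=(d,k)$ and $\mu\ge1$. A polynomial has \emph{type} $(p,\mu)$ if it is multilinear and alternating in each of $k+\mu$ disjoint sets of variables, namely $k$ \emph{big} sets of size $d+1$ and $\mu$ \emph{small} sets of size $d$. It may involve further variables in any way.
\end{defn}

\begin{lem}\label{lem:alt}
Let $\Par(A)=(d',k')$, let $\mu>k'$, and let $g$ have type $((d,k),\mu)$.
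\begin{enumerate}
\item If $(d',k')<(d,k)$, then $g\in\id^H(A)$.
\item If $(d',k')=(d,k)$ and $z_1,\dots,z_d$ is a small set, then for all $a\in A$ and all evaluations in $A$,
\begin{equation}\label{eq:trace}
\sum_{t=1}^d g|_{z_t\to az_t}=\tr(a)\,g,
\end{equation}
where $\tr(a)$ is the trace of left multiplication by $a$ on $A/J(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=S\oplus J$. We may evaluate the variables of the alternating sets in $S\cup J$. In a nonzero evaluation, each alternating set of size greater than $d'$ contains a value from $J$, and at most $k'$ values lie in $J$. This proves (1): use the small sets if $d'<d$, and the big sets if $d'=d$.

In (2) the big sets already account for $k$ values from $J$, so $g$ vanishes when some $z_t$ is in $J$. With the other variables fixed, $g$ is thus an alternating $d$-linear function on the $d$-dimensional space $A/J$. Such a function is the determinant times a fixed vector, and \eqref{eq:trace} holds for the determinant.
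\end{proof}

\begin{lem}\label{lem:simple}
Let $A=S\oplus J$ be as in Theorem~\ref{thm:WM}. Then $S=S_1\times\dots\times S_q$, where the $S_i$ are minimal $H$-stable ideals of $S$. Their units $e_i$ have the following properties.
\begin{enumerate}
\item Left and right multiplication by $e_i$ on $A$ commute with $H$.
\item If $\lambda$ is a linear functional on $S$ vanishing on all $S_j$ with $j\ne i$, there is an expression $T(x)=\sum_\nu c_\nu\, x^{h_\nu}c'_\nu$ with $c_\nu,c'_\nu\in S_i$ and $h_\nu\in H$ such that $T(s)=\lambda(s)e_i$ for all $s\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be the unit of an $H$-stable ideal of $S$, and let $\gamma$ be the antipode. Then
\[
he=(he)e=h_{(1)}\bigl(e\,(\gamma(h_{(2)})e)\bigr)=h_{(1)}\gamma(h_{(2)})e=\epsilon(h)e .
\]
So multiplication by $e$ commutes with $H$, and the complementary ideal $(1-e)S$ is $H$-stable. This gives the decomposition and (1).

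The operators $x\mapsto c(hx)c'$ on $S_i$ span a unital algebra whose invariant subspaces are the $H$-stable ideals of $S_i$. By Burnside's theorem this algebra is $\operatorname{End}_L(S_i)$. The same expressions annihilate $S_j$ for $j\neq i$, which proves (2).
\end{proof}

Adjoin a unit to $A$ and put $e_0=1-e_1-\dots-e_q$. Then $e_0S=Se_0=0$, and $A$ is the direct sum of the $H$-stable subspaces $e_iAe_j$, $0\le i,j\le q$.

\section{Lowering the parameter}

\begin{lem}[Key lemma]\label{lem:key}
Let $\Gamma$ be a $T$-ideal, $\mu\ge1$, and $D$ a finite dimensional algebra with $\Par(D)=p>(0,0)$. Suppose that every polynomial of type $(p,\mu)$ in $\Gamma$ is an identity of $D$. Then there are finite dimensional algebras $B,D_0,\dots,D_q$ such that $\Gamma\subseteq\id^H(B)$, each $D_i$ satisfies the identities of $D$ and has $\Par(D_i)<p$, and
\begin{equation}\label{eq:key}
\id^H(B)\cap\id^H(D_0)\cap\dots\cap\id^H(D_q)\subseteq\id^H(D).
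\end{equation}
\end{lem}

\begin{proof}
Write $p=(d,k)$ and $D=S\oplus J$, with $S_i$ and $e_i$ as in Lemma~\ref{lem:simple}. Fix a basis $b=(b_1,\dots,b_d)$ of $S$ which is a union of bases of the $S_i$.

\smallskip
\emph{Step 1: the algebras.}
For $1\le i\le q$ let $D_i=J\oplus\bigoplus_{j\ne i}S_j$. Let $D_0$ be the image of $S+\theta J[\theta]$ in $D[\theta]/(\theta^k)$, where $\theta$ is a central indeterminate. All these algebras satisfy the identities of $D$. For $i\ge1$ the semisimple part of $D_i$ has dimension less than $d$. Also $\Par(D_0)\le(d,k-1)$ if $k\geq1$, and $D_0=0$ if $k=0$.

Let $P$ be the free $H$-module $L$-algebra on variables $u_1,\dots,u_d,y_1,\dots,y_k$. Let $N$ be the ideal of $P$ generated by the kernel of the $H$-homomorphism $L^H\langle u\rangle\to S$, $u_t\mapsto b_t$. Let $Y$ be the ideal generated by all the $y_j^h$. Put
\[
B=P\big/\bigl((L\Gamma\cap P)+N+Y^{k+1}\bigr).
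\]
This algebra satisfies $\Gamma$. It is finite dimensional, being spanned by words with at most $k$ letters $y_j^h$ and no two adjacent letters $u_t^h$.

From now on, an element of $S$ occurring in a polynomial stands for the corresponding linear form in $u$. The variables $u$ will always be evaluated at $b$.

\smallskip
\emph{Step 2: a nonzero evaluation.}
Suppose \eqref{eq:key} fails. Then some multilinear $f$ in the left side has a nonzero evaluation in $D$, and we may take each argument in some $S_i$ or some $e_iJe_j$. Every $S_i$ contains an argument, because $f\in\id^H(D_i)$.

Any evaluation of $f$ with $v<k$ arguments in $J$ and the rest in $S$ is zero. Indeed, multiplying the radical arguments by $\theta$ multiplies the value by $\theta^v$, and $f\in\id^H(D_0)$. As $J^{k+1}=0$, our evaluation has exactly $k$ radical arguments. Write it as $f(r_1,\dots,r_k,s)\ne0$, where the $r_j$ are in $J$ and $s$ is the tuple of arguments in $S$. Expanding along $S\oplus J$, we also get
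\begin{equation}\label{eq:K}
f(a_1,\dots,a_k,s)=0\quad\text{if all $a_j\in D$ and at least one $a_j\in S$.}
\end{equation}

Choose $i_0\in\{0,\dots,q\}$ with $e_{i_0}f(r,s)\ne0$. We claim that for each $i\in\{1,\dots,q\}\setminus\{i_0\}$ there is an index $j(i)$ with
\begin{equation}\label{eq:enter}
r_{j(i)}\in e_{i'}Je_i\quad\text{for some }i'\ne i .
\end{equation}
Take a monomial of $f$ whose value is not annihilated by $e_{i_0}$ on the left. Each of its factors lies in the same space $e_\alpha De_\beta$ as the argument it comes from. The first factor has left index $i_0$, and adjacent indices of consecutive factors agree. Some factor lies in $S_i$, so there is a leftmost factor with right index $i$. Its left index is not $i$, so it comes from a radical argument. This proves \eqref{eq:enter}. The indices $j(i)$ are distinct, since the $r_{j(i)}$ have different right indices.

\smallskip
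\emph{Step 3: an element of $L\Gamma$.}
Since $f\in\id^H(B)$, the element $f(y_1,\dots,y_k,s)$ of $P$ lies in $(L\Gamma\cap P)+N+Y^{k+1}$. These three ideals are homogeneous in each $y_j$. Take the component of degree one in every $y_j$, to which $Y^{k+1}$ contributes nothing. As $N$ vanishes at $u=b$, we obtain $G(u,y)\in L\Gamma$, linear in each $y_j$, such that
\begin{equation}\label{eq:G}
G(b,a_1,\dots,a_k)=f(a_1,\dots,a_k,s)\quad\text{for all }a_1,\dots,a_k\in D.
\end{equation}

\smallskip
\emph{Step 4: inserting variables.}
For $b_t\in S_i$, Lemma~\ref{lem:simple} gives an expression $T_t(x)$ with coefficients in $S_i$ such that $T_t(b_{t'})=\delta_{tt'}e_i$. Take new variables $z_{m,t}$, where $1\le m\le k+\mu$ and $1\le t\le d$, and put
\[
\zeta_0=e_0,\qquad \zeta_i=\prod_{m=1}^{k+\mu}\ \prod_{t:\,b_t\in S_i}T_t(z_{m,t})\quad(1\le i\le q).
\]
For $i\ge1$, all values of $\zeta_i$ in $D$ lie in $e_iDe_i$. For each $i$ in \eqref{eq:enter} set $y'_{j(i)}=e_{i'}\,y_{j(i)}\,\zeta_i$, and set $y'_j=y_j$ for the remaining $j$. The polynomial
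\[
\widetilde G=\zeta_{i_0}\,G(u,y'_1,\dots,y'_k)
\]
belongs to $L\Gamma$. It is linear in each $y_j$ and each $z_{m,t}$, because each of $\zeta_1,\dots,\zeta_q$ has been inserted once.

Alternate $\widetilde G$ over each of the sets
\[
\{y_m,z_{m,1},\dots,z_{m,d}\}\quad(m\le k),\qquad \{z_{m,1},\dots,z_{m,d}\}\quad(k<m\le k+\mu).
\]
The result $g$ lies in $L\Gamma$ and has type $(p,\mu)$. Its components with respect to an $F$-basis of $L$ lie in $\Gamma$ and have the same type. By hypothesis, $g$ vanishes on $D$.

\smallskip
\emph{Step 5: evaluating $g$.}
Put $u=b$, $y_j=r_j$ and $z_{m,t}=b_t$. The value of $g$ is a signed sum of values of $\widetilde G$, with the arguments permuted inside each alternating set.

Consider a term in which some $y_j$ receives an element of $S$. Then $y'_j$ also takes a value in $S$: either $y'_j=y_j$, or $j=j(i)$ and the value lies in $e_{i'}Se_iDe_i=0$. By \eqref{eq:G} and \eqref{eq:K} this term is zero.

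In every other term each $y_j$ receives $r_j$, and the variables $z_{m,1},\dots,z_{m,d}$ receive a permutation of $b$. If one of these permutations is nontrivial, some $\zeta_i$ vanishes, and so does the term. Only the identity term is left. In it $\zeta_i=e_i$ and $y'_j=r_j$, so the value of $g$ is $e_{i_0}f(r,s)\ne0$. This contradicts Step 4.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\Gamma$ be a $T$-ideal, $p>(0,0)$, $\mu\ge1$, and $D$ a finite dimensional algebra. Suppose that
\begin{equation}\label{eq:star}
\text{every polynomial in $\Gamma$ of type $(p',\mu)$, $p'\ge p$, is an identity of $D$.}
\end{equation}
Then there are a finite dimensional algebra $B$ and an algebra $A'$ of level $<p$ such that
\[
\Gamma\subseteq\id^H(B),\qquad \id^H(B)\cap\id^H(A')\subseteq\id^H(D).
\]
\end{prop}

\begin{proof}
Induct on $\Par(D)$. If $\Par(D)<p$, take $B=0$ and $A'=D$. Otherwise Lemma~\ref{lem:key} applies to $D$ and gives algebras $B_*,D_0,\dots,D_q$. Each $D_i$ inherits \eqref{eq:star}, so induction provides $B_i$ and $A'_i$ for it. Take $B=B_*\times\prod B_i$ and $A'=\prod A'_i$.
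\end{proof}

\section{Finite modules and traces}

The next lemma is a version of Beidar's theorem \cite{Be}.

\begin{lem}\label{lem:module}
Let $C$ be a commutative unital affine $F$-algebra, and let $M$ be an $H$-module $C$-algebra which is finite as a $C$-module. Then $\id^H(M)=\id^H(D)$ for some finite dimensional algebra $D$.
\end{lem}

\begin{proof}
Let $\pp$ be one of the finitely many associated primes of $M$. The elements of $M_\pp$ annihilated by $\pp$ form a module of finite length. By Krull's intersection theorem it meets $\pp^eM_\pp$ trivially for large $e$. For such $e$ the map
\[
M\longrightarrow\prod_\pp M_\pp/\pp^eM_\pp
\]
is injective. Indeed, a nonzero kernel would contain an element whose annihilator is one of the $\pp$, and this element survives in the corresponding factor.

Each factor is an $H$-module algebra satisfying the identities of $M$. It is finite dimensional over the subfield of $C_\pp$ generated over $F$ by elements of $C$ which lift a transcendence basis of $C/\pp$. Extend scalars to a common field and take the product.
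\end{proof}

Fix $n\geq1$, and let $\FF=F^H\langle x_1,\dots,x_n\rangle$.

\begin{prop}\label{prop:trace}
Let $A$ have level $\le p$, and let $\Gamma$ be a $T$-ideal containing $\id^H(A)\cap\FF$. Then there are $\mu\ge1$ and a finite dimensional algebra $D$ which satisfy \eqref{eq:star} and
\[
\id^H(D)\cap\FF\subseteq\Gamma .
\]
More precisely, $\id^H(D)\cap\FF$ lies in the $T$-ideal generated by $\id^H(A)\cap\FF$ and a finite subset of $\Gamma$.
\end{prop}

\begin{proof}
Write $p=(d,k)$ and $A=A_1\times\dots\times A_r$, with $\Par(A_i)=(d_i,k_i)\le p$. Choose $\mu>\max k_i$. After adjoining indeterminates to $L$, we have generic elements $\xi_1,\dots,\xi_n\in A$, whose coordinates in a basis of the original algebra are these indeterminates. The map $\FF\to A$, $x_i\mapsto\xi_i$, has kernel $\id^H(A)\cap\FF$. Its image $\cA$ is an affine PI algebra over $F$.

The ring $L^r$ acts on $A$ componentwise. For $a\in\cA$ let $\tau(a)\in L^r$ be the tuple of traces of left multiplication by $a$ on the $A_i/J(A_i)$. Choose $\mathcal B\subseteq\cA$ as in Theorem~\ref{thm:shirshov}. Let $C\subseteq L^r$ be the unital $F$-algebra generated by the $\tau(w^j)$ with $w\in\mathcal B$ and $1\le j\le d$.

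For $w\in\mathcal B$, multiply the characteristic polynomial of $w$ on $A_i/J(A_i)$ by $t^{d-d_i}$. By Newton's formulas, the resulting polynomials are the components of a monic $\chi_w\in C[t]$. By Cayley--Hamilton, $\chi_w(w)w\in J(A)$, so $(\chi_w(w)w)^\mu=0$. Thus each $w\in\mathcal B$ is integral over $C$, and $C\cA$ is a finite $C$-module.

Let $I$ be the $F$-span of all values on $\cA$ of the polynomials of type $(p,\mu)$ in $\Gamma$. This class of polynomials is closed under the action of $H$ and under multiplication by a new variable. So $I$ is an $H$-stable ideal of $\cA$. The class is also closed under
\[
g\longmapsto\sum_{t=1}^d g|_{z_t\to xz_t},
\]
where $z_1,\dots,z_d$ is a small set and $x$ is new. By Lemma~\ref{lem:alt}, evaluating $x$ at $a\in\cA$ turns the right side into $\tau(a)g$; on factors with $\Par(A_i)<p$ both are zero. Hence $CI=I$, and $I$ is an ideal of $C\cA$.

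The algebra $C\cA/I$ is spanned over $C$ by its subalgebra $\cA/I$, so the two have the same identities. Lemma~\ref{lem:module} gives a finite dimensional $D$ with $\id^H(D)=\id^H(\cA/I)$. The polynomials of type $(p,\mu)$ in $\Gamma$ vanish on $\cA/I$ by construction. Those of type $(p',\mu)$ with $p'>p$ vanish already on $A$, by Lemma~\ref{lem:alt}. This proves \eqref{eq:star}.

If $f\in\id^H(D)\cap\FF$, then $f(\xi)\in I$. So $f(\xi)=g(\xi)$ for some $g\in\Gamma\cap\FF$, and $f-g\in\id^H(A)\cap\FF$. Therefore $f\in\Gamma$.

Finally, $C$ is Noetherian, so $I$ is generated over $C$ by values of finitely many polynomials of type $(p,\mu)$ in $\Gamma$. Let $\Gamma'\subseteq\Gamma$ be the $T$-ideal generated by them and by $\id^H(A)\cap\FF$. The ideal defined like $I$, but from $\Gamma'$, is also a $C$-module, so it equals $I$. The previous paragraph then gives $f\in\Gamma'$.
\end{proof}

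\section{Finalization of Theorem~\ref{thm:affine}}

We will use the following observation. If an element of $\FF$ lies in a sum of two $T$-ideals, its two summands can be chosen in $\FF$: set all other variables equal to zero.

\begin{thm}\label{thm:main}
Let $A$ have level $\le p$, and let $\Gamma$ be a $T$-ideal containing $\id^H(A)\cap\FF$. Then there is a finite dimensional algebra $B$ with $\Gamma\subseteq\id^H(B)$ and $\id^H(B)\cap\FF\subseteq\Gamma$.
\end{thm}

\begin{proof}
Induct on $p$. If $p=(0,0)$, then $\FF\subseteq\Gamma$ and we take $B=0$. Otherwise Propositions~\ref{prop:trace} and~\ref{prop:lower} give a finite dimensional $B_1$ and an algebra $A'$ of level $<p$ with
\[
\Gamma\subseteq\id^H(B_1),\qquad \id^H(B_1)\cap\id^H(A')\cap\FF\subseteq\Gamma .
\]
The induction hypothesis, applied to $A'$ and $\Gamma+\id^H(A')$, gives an algebra $B_2$. Put $B=B_1\times B_2$. Then $\Gamma\subseteq\id^H(B)$.

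Let $f\in\id^H(B)\cap\FF$. By the choice of $B_2$ we can write $f=g+g'$ with $g\in\Gamma\cap\FF$ and $g'\in\id^H(A')\cap\FF$. Both $f$ and $g$ vanish on $B_1$, so $g'$ does too. Hence $g'\in\Gamma$, and $f\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $W$ be generated by $n$ elements, and let $\Gamma=\id^H(W)$. By Lemma~\ref{lem:start}, Theorem~\ref{thm:main} applies and gives $B$ with $\id^H(W)\subseteq\id^H(B)$. Since $\id^H(B)\cap\FF\subseteq\Gamma$, the algebra $W$ is a quotient of $\FF/(\id^H(B)\cap\FF)$, which satisfies all identities of $B$. This gives the opposite inclusion.
\end{proof}

\subsection{The non affine case}

We use two further classical theorems; see \cite{GZ}. The first is Regev's theorem that a tensor product of PI algebras is PI. The second is the hook theorem of Amitsur and Regev. Let $P_m$ be the space of ordinary multilinear polynomials in $x_1,\dots,x_m$. For each nonzero ordinary polynomial $\varphi$ there is an integer $a$ such that, whenever $W$ satisfies $\varphi$, the Young diagram of every irreducible constituent of $P_m/(P_m\cap\id(W))$ lies in the union of the first $a$ rows and the first $a$ columns.

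An $H_2$-polynomial is the same as an $H$-polynomial in the even parts $y_i$ and the odd parts $z_i$ of the variables $x_i$. Let $P^H_m$ be the space of multilinear $H$-polynomials in $x_1,\dots,x_m$. For $f\in P_m^H$ and $K\subseteq\{1,\dots,m\}$, define $f_K$ as follows. Replace $x_i$ by $z_i$ for $i\in K$ and by $y_i$ otherwise, and multiply each monomial by the sign of the order in which its odd variables occur. Collecting Grassmann factors shows that
\begin{align}
f\in\id^H(E(R))&\iff f_K\in\id^{H_2}(R)\ \text{ for all }K,\label{eq:E1}\\
f\in\id^H(W)&\iff f_K\in\id^{H_2}(W\otimes E)\quad\text{($K$ fixed)}.\label{eq:E2}
\end{align}
Here $W\otimes E$ is graded through $E$.

\begin{lem}[cf.\ \cite{BB}]\label{lem:super}
Let $W$ be an $H$-module algebra satisfying $\varphi$. Let $\FF_2$ be the free $H_2$-module algebra on $n=a\dim H$ generators, and put $R=\FF_2/(\id^{H_2}(W\otimes E)\cap\FF_2)$. Then $R$ is affine and PI, and $\id^H(W)=\id^H(E(R))$.
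\end{lem}

\begin{proof}
The algebra $R$ satisfies the identities of $W\otimes E$. So it is PI by Regev's theorem, and $\id^H(W)\subseteq\id^H(E(R))$ by \eqref{eq:E1} and \eqref{eq:E2}.

Call a vector in a module over the symmetric group \emph{$c$-special} if $\{1,\dots,m\}$ splits into $2c$ possibly empty blocks, with the vector symmetric in $c$ of them and alternating in the others. A diagram in the hook is built from $a$ horizontal strips followed by $a$ vertical strips. By Pieri's rule and Frobenius reciprocity, $V=P_m/(P_m\cap\id(W))$ is therefore spanned by $a$-special vectors.

Tensor such a vector with $h_1\otimes\dots\otimes h_m$, the $h_i$ taken from a basis of $H$. The result is $n$-special, as one sees by splitting each block according to the value of $h_i$. The substitution $x_i\mapsto x_i^{h_i}$ makes $P^H_m/(P_m^H\cap\id^H(W))$ a quotient of $V\otimes H^{\otimes m}$. By complete reducibility, each of its submodules is spanned by $n$-special vectors, and these lift to $n$-special polynomials.

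It thus suffices to show that an $n$-special $f\in\id^H(E(R))$ lies in $\id^H(W)$. Let $K$ be the union of its alternating blocks. Then $f_K$ is an identity of $R$ and is symmetric in all $2n$ blocks. Identifying the variables within each block gives an element of $\FF_2$ which is zero in $R$, that is, an identity of $W\otimes E$. Its linearization is a nonzero multiple of $f_K$. By \eqref{eq:E2}, $f\in\id^H(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $R$ from Lemma~\ref{lem:super}. Theorem~\ref{thm:affine}, for the semisimple Hopf algebra $H_2$, gives a finite dimensional $B$ with $\id^{H_2}(B)=\id^{H_2}(R)$. By \eqref{eq:E1}, $\id^H(E(B))=\id^H(E(R))=\id^H(W)$.
\end{proof}

\section{The Specht theorem for $H$-module algebras}

\begin{prop}\label{prop:acc}
Let $A$ have level $\le p$, and let $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ be $T$-ideals containing $\id^H(A)\cap\FF$. Then the chain $\Gamma_i\cap\FF$ is eventually constant.
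\end{prop}

\begin{proof}
Induct on $p$, the case $p=(0,0)$ being trivial. Apply Propositions~\ref{prop:trace} and~\ref{prop:lower} to $\Gamma=\bigcup\Gamma_i$, obtaining $D$, $B$ and $A'$. Choose $m$ so large that $\id^H(D)\cap\FF\subseteq\Gamma_m$ and that $(\Gamma_i+\id^H(A'))\cap\FF$ is constant for $i\ge m$. This is possible by the last assertion of Proposition~\ref{prop:trace} and by induction.

Any $f\in\Gamma\cap\FF$ can then be written as $g+g'$ with $g\in\Gamma_m\cap\FF$ and $g'\in\id^H(A')\cap\FF$. Since $g'\in\Gamma\subseteq\id^H(B)$, we get $g'\in\id^H(D)\cap\FF\subseteq\Gamma_m$. So $f\in\Gamma_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specht}]
Let $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ contain $\varphi$, and put $W_i=F^H\langle X\rangle/\Gamma_i$. The ideals $\Delta_i=\id^{H_2}(W_i\otimes E)$ form an ascending chain. By Lemma~\ref{lem:super}, $\Gamma_i=\id^H(E(R_i))$, where $R_i=\FF_2/(\Delta_i\cap\FF_2)$ and $\FF_2$ does not depend on $i$.

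Lemma~\ref{lem:start}, applied to $R_1$, gives a finite dimensional $A$ with $\id^{H_2}(A)\cap\FF_2\subseteq\Delta_1$. By Proposition~\ref{prop:acc} for $H_2$, the algebras $R_i$ are eventually equal, and hence so are the $\Gamma_i$. Finite generation follows by starting from $\varphi$ and adding generators one at a time.
\end{proof}

\end{document}
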